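\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Cremona groups of infinite rank, simplicity and countability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Cremona group of uncountable rank is simple as an abstract group, over every field. In characteristic zero, the Cremona group of countably infinite rank is not simple: it has continuum many closed normal subgroups.

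\medskip

\noindent{\sc R\'esum\'e.} Le groupe de Cremona de rang non d\'enombrable est simple comme groupe abstrait, sur tout corps. En caract\'eristique nulle, celui de rang infini d\'enombrable ne l'est pas : il poss\`ede un continuum de sous-groupes distingu\'es ferm\'es.
\end{abstract}
\maketitle

\section{Questions and results}
Given a field $k$ and a set $I$, let $K_I=k(x_i: i\in I)$ be the field of rational functions in variables indexed by $I$. We call $\Cr_I(k)=\Aut_k(K_I)$ the Cremona group of rank $|I|$. It contains the group $\GA_I(k)$ of $k$-automorphisms of the polynomial ring $k[x_i:i\in I]$. When $I$ has $n$ elements we recover the usual group $\Cr_n(k)$. When $I$ is infinite, an automorphism may move all the variables, so that $\Cr_{\mathbb N}(k)$ is larger than the direct limit of the $\Cr_n(k)$ considered in \cite{Popov}.

The question of the simplicity of Cremona groups goes back to Enriques. In finite rank, the answer depends on whether one uses a topology. Answering a question of Mumford, Blanc \cite{Blanc} proved that $\Cr_2(k)$ is simple for the Zariski topology when $k$ is algebraically closed, and Blanc and Zimmermann \cite{BZ} extended this to all $n\ge2$ and all infinite fields. As an abstract group, $\Cr_2(k)$ is not simple, by Cantat and Lamy \cite{CL} and Lonjou \cite{Lonjou}. Neither is $\Cr_n(\mathbb C)$ for $n\geq 3$, by Blanc, Lamy and Zimmermann \cite{BLZ}. Thus $\Cr_1(\mathbb C)=\PGL(2,\mathbb C)$ is the only simple complex Cremona group of finite rank.

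We answer the question for the infinite ranks. If $I$ is uncountable, then $\Cr_I(k)$ is simple as an abstract group, for every field $k$ (Theorem~\ref{Thm:Simple}). If $I$ is countably infinite and $k$ has characteristic zero, then $\Cr_I(k)$ is not simple, and it even has continuum many normal subgroups which are closed for pointwise convergence (Theorem~\ref{Thm:NotSimple}). Together with the results just quoted, this settles the question over $\mathbb C$ in every rank:
\begin{center}
\emph{$\Cr_I(\mathbb C)$ is simple if and only if $|I|=1$ or $I$ is uncountable.}
\end{center}
For $I$ infinite and $k$ of characteristic zero, we show likewise that $\GA_I(k)$ is simple exactly when $I$ is uncountable. We leave open the simplicity of $\Cr_{\mathbb N}(k)$ in positive characteristic.

The closest earlier results in infinite transcendence degree concern algebraically closed fields. There countability makes no difference: Lascar \cite{Lascar92,Lascar97} proved that $\Aut(F/\overline{\mathbb Q})$ is simple both when $F$ has countably infinite transcendence degree and when $F=\mathbb C$ (see also \cite{Rovinsky,BCHM}). Our proof of simplicity adapts his method, in the form given to it by Tent and Ziegler \cite{TZ} (see also \cite{EGT}), to purely transcendental extensions.

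The normal subgroups in countable rank do not come from finite rank: they meet each $\Cr_n(k)$ trivially. They are obtained from a confluent rewriting system on the field $K_{\mathbb N}$ itself, which plays the part of small cancellation theory in \cite{CL}. Confluence is proved by degree estimates. These use the principle behind the inequalities of Mason and of Brownawell and Masser \cite{BM}, namely that a high power has a logarithmic derivative of small degree. The proofs of both theorems are self-contained.

\smallskip

Section~\ref{Sec:Top} describes the topology that we use. Section~\ref{Sec:Prelim} contains a lemma on products of conjugates, which gives simplicity in uncountable rank (Section~\ref{Sec:Simple}), and the degree estimates, which give non-simplicity in countable rank (Section~\ref{Sec:NotSimple}).

\section{The topology of pointwise convergence}\label{Sec:Top}
We give $\Cr_I(k)$ and $\GA_I(k)$ the topology of pointwise convergence on the discrete set $K_I$. It is a group topology. It is discrete when $I$ is finite, and should not be confused with the Zariski topology of \cite{Blanc,BZ}.

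We need a relative version, in two parallel settings. Either $L$ is a field and $\Omega=L(x_1,x_2,\dots)$, or $L$ is an integral domain and $\Omega=L[x_1,x_2,\dots]$. We write $D\gen t$ for $D(t)$ in the first setting and for $D[t]$ in the second, and the word ``generated'' is understood accordingly.

\begin{defi}
A \emph{basis} of $\Omega$ over $D$ is an infinite sequence which is algebraically independent over $D$ and generates $\Omega$ over $D$. A \emph{factor} is a subfield (respectively a subring) $D$, containing $L$ and finitely generated over $L$, over which $\Omega$ has a basis. A \emph{frame over $D$} is a finite initial segment of such a basis.
\end{defi}

\begin{lemm}\label{Lem:Frames}
Let $D$ be a factor.
\begin{enumerate}
\item If $t$ is a frame over $D$, then $D\gen t$ is a factor, and $(t,t')$ is a frame over $D$ if and only if $t'$ is a frame over $D\gen t$. Any finitely many factors are contained in some $D\gen t$.
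\item The group $\Aut(\Omega/D)$ is transitive on the frames over $D$ of a given length.
\item A frame over a factor $D'\supset D$ is a frame over $D$. Hence finitely many factors have common frames of every length.
\end{enumerate}
\end{lemm}
\begin{proof}
Only (3) is not immediate. If $t$ is a frame over $D'$, then $\Omega=\Omega_0\gen t$, where $\Omega_0$ is generated over $D'$ by the rest of a basis. Since $\Omega_0$ is $D'$-isomorphic to $\Omega$, it has a basis over $D$. This completes $t$ to a basis of $\Omega$ over $D$.
\end{proof}

Let $\Gamma$ be the group of automorphisms $\gamma$ of $\Omega$ with $\gamma(L)=L$. It permutes the factors. For $\alpha\in\Aut(L)$, let $\Gamma_\alpha\neq\emptyset$ be the set of elements of $\Gamma$ which extend $\alpha$, with the topology of pointwise convergence. The sets $\Aut(\Omega/D)\gamma$, with $D$ a factor, form a basis of neighbourhoods of $\gamma\in\Gamma_\alpha$, and so do the sets $\gamma\Aut(\Omega/D)$. The topology of $\Gamma_\alpha$ is given by a complete ultrametric: the distance from $\gamma$ to $\gamma'\ne\gamma$ is $2^{-n}$, where $n$ is least such that $\gamma(x_n)\ne\gamma'(x_n)$ or $\gamma^{-1}(x_n)\ne\gamma'^{-1}(x_n)$.

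\section{Technical preliminaries}\label{Sec:Prelim}
\subsection{Products of four conjugates}
We keep the notation of Section~\ref{Sec:Top} and write $c^a=aca^{-1}$. The next definition and lemma are modelled on the treatment of automorphisms which ``move maximally'' in \cite{TZ}.

\begin{defi}
An element $c\in\Gamma$ is \emph{mobile} if, for every factor $D$ and every $r$, there is an $r$-tuple $t$ such that $(t,c(t))$ is a frame over $D$.
\end{defi}

Conjugates of mobile elements are mobile. By Lemma~\ref{Lem:Frames}(2), if $c$ is mobile and $(s,s')$ is a frame over $D$, with $s$ and $s'$ of equal length, then $c^b(s)=s'$ for some $b\in\Aut(\Omega/D)$.

Fix a mobile element $c$. For $a=(a_1,\dots,a_4)\in\Gamma^4$ put $\varphi(a)=c^{a_4}c^{a_3}c^{a_2}c^{a_1}$. For $\alpha\in\Aut(L)^4$, define $\varphi(\alpha)$ in the same way using $c|_L$, and put $X_\alpha=\prod_i\Gamma_{\alpha_i}$.

\begin{lemm}\label{Lem:Four}
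The continuous map $\varphi\colon X_\alpha\to\Gamma_{\varphi(\alpha)}$ has dense image. For every non-empty open set $U\subset X_\alpha$, the closure of $\varphi(U)$ has non-empty interior.
\end{lemm}
\begin{proof}
Let $a\in X_\alpha$ and $c_i=c^{a_i}$. Suppose that we have factors $Y_0,\dots,Y_4$ and $W_1,\dots,W_4$, a frame $w$ over $W_1$ and a frame $w'$ over $W_4$, such that
\begin{equation}\label{Eq:Config}
c_i(Y_{i-1})=Y_i,\qquad Y_{i-1}\cup Y_i\subset W_i,\qquad W_2=Y_1\gen w,\qquad W_3=Y_3\gen{w'}.
\end{equation}
Conjugating $c_i$ by an element $b_i\in\Aut(\Omega/W_i)$ does not change it on $Y_{i-1}$. We claim that the products $c_4^{b_4}c_3^{b_3}c_2^{b_2}c_1^{b_1}$ are dense in the open set of elements which agree with $\varphi(a)$ on $Y_0$. It suffices to show that one of them sends a given frame $t_0$ over $Y_0$ to a given frame $t_4$ over $Y_4$ of the same length.

Choose a common frame $s$ over $Y_0\gen{t_0}$ and $W_1\gen w$, of the same length as $w$, and choose $b_1$ with $c_1^{b_1}(s)=w$. Put $t_1=c_1^{b_1}(t_0)$. Since $(t_0,s)$ is a frame over $Y_0$, its image $(t_1,w)$ is a frame over $Y_1$. So $t_1$ is a frame over $W_2$. Symmetrically, we can choose $b_4$ such that $t_3=(c_4^{b_4})^{-1}(t_4)$ is a frame over $W_3$. Let $t_2$ be a common frame over $W_2\gen{t_1}$ and $W_3\gen{t_3}$, of the same length as $t_0$. Choosing $b_2,b_3$ with $c_2^{b_2}(t_1)=t_2$ and $c_3^{b_3}(t_2)=t_3$ proves the claim.

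Taking all the $Y_i$ and $W_i$ equal to $L$, and $w,w'$ empty, gives the first assertion.

For the second, let $a\in U$, and let $V$ be a factor such that $\prod_i\Aut(\Omega/V)a_i\subset U$. Choose a factor $Y_2$ containing $c_2(V)$ and $c_3^{-1}(V)$, and define the other $Y_i$ by $c_i(Y_{i-1})=Y_i$. Then $V\subset Y_1\cap Y_3$. Choose frames $w$ over $Y_1$ and $w'$ over $Y_3$ such that $W_2=Y_1\gen w$ and $W_3=Y_3\gen{w'}$ contain $Y_2$. Choose a factor $W_1\supset Y_0\cup Y_1$. By Lemma~\ref{Lem:Frames}, some $b\in\Aut(\Omega/Y_1)$ sends a frame over $W_1$ to $w$. After replacing $a_1,Y_0,W_1$ by $ba_1,b(Y_0),b(W_1)$, the tuple $w$ is a frame over $W_1$. We choose $W_4$ and modify $a_4,Y_4,W_4$ in the same way. Now \eqref{Eq:Config} holds. Every $W_i$ contains $V$, so the products in the claim all lie in $\varphi(U)$.
\end{proof}

\begin{lemm}\label{Lem:Extend}
Let $g\in\Gamma$, and let $\alpha,\beta\in\Aut(L)^4$ satisfy $\varphi(\alpha)=g|_L\,\varphi(\beta)$. Then there are $a\in X_\alpha$ and $b\in X_\beta$ with $\varphi(a)=g\varphi(b)$.
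\end{lemm}
\begin{proof}
Say that open sets $U\subset X_\alpha$ and $U'\subset X_\beta$ are \emph{linked} if the closures of $\varphi(U)$ and of $g\varphi(U')$ contain a common non-empty open set $O$. By Lemma~\ref{Lem:Four}, $X_\alpha$ and $X_\beta$ are linked.

If $U$ and $U'$ are linked, the open set $U\cap\varphi^{-1}(O)$ is non-empty. Let $U_1$ be an arbitrarily small ball in it. The closure of $\varphi(U_1)$ has non-empty interior and is contained in $\overline O$, so $U_1$ and $U'$ are linked. We can shrink $U'$ in the same way. Doing this alternately, we get two nested sequences of balls, which converge to points $a$ and $b$ by completeness. Corresponding balls are linked, so $\varphi(a)=g\varphi(b)$ by continuity.
\end{proof}

\subsection{Heights and derivations}
In the rest of Section~\ref{Sec:Prelim}, $k$ has characteristic zero and $K=k(x_1,x_2,\dots)$. All derivations are $k$-derivations of $K$.

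The \emph{height} $h((a_i))$ of a family of elements of $K$ is the least $d$ such that we can write $a_i=P_i/Q$ with polynomials $P_i,Q$ of degree at most $d$. For one element, this is the degree of a rational function. The height of a derivation $\zeta$ is that of the family $(\zeta x_i)_{i\geq 1}$. We use freely that
\[h(a_1,\dots,a_p)\le\textstyle\sum_i h(a_i),\qquad h(a^m)=|m|\,h(a),\qquad h(\zeta a)\le h(\zeta)+2h(a),\]
that $h(a+b)$ and $h(ab)$ are at most $h(a)+h(b)$, and that a rational expression of degree $D$ in $a_1,\dots,a_p$, with coefficients in $k$, has height at most $D\,h(a_1,\dots,a_p)$.

\begin{lemm}\label{Lem:Heights}\leavevmode
\begin{enumerate}
\item If a finite homogeneous linear system over $K$ has a non-zero solution, it has one whose height is at most the sum of the heights of the coefficients.
\item Suppose that $\sum_l c_l\omega^{i_l}=0$, where the $c_l$ are not all zero and the exponents differ pairwise by at least $t\ge1$. Then $t\,h(\omega)\le h((c_l))$.
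\item If $b$ is transcendental over $k(q_1,\dots,q_p)$, some derivation of height at most $2\sum h(q_i)$ kills all the $q_i$ but not $b$.
\item If $u_0,\dots,u_n$ are algebraically independent and have height at most $\lambda$, there are derivations $\partial_0,\dots,\partial_n$ of height at most $(4n+2)\lambda$ with $\partial_iu_j=\delta_{ij}$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Clear the denominators in each equation and use Cramer's rule.

(2) We may assume that $\omega\neq0$ and that the $c_l$ are non-zero polynomials. Write $\omega=P/Q$ in lowest terms. Then $P^t$ divides the coefficient of the lowest power, and $Q^t$ divides that of the highest.

(3) We may assume that the $q_i$ are algebraically independent. Some Jacobian minor $\partial(q_1,\dots,q_p,b)/\partial(x_{i_0},\dots,x_{i_p})$ is then non-zero. As a function of $b$, this minor is the required derivation.

(4) Apply (3) to $b=u_i$ and the other $u_j$, and divide the resulting derivation $\zeta$ by $\zeta u_i$.
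\end{proof}
We call the $\partial_i$ in (4) \emph{dual derivations}.

\subsection{Polynomials in a high power}
In this subsection, the constants in $O(\cdot)$ depend only on the integer $D$.

\begin{lemm}\label{Lem:Shift}
Let $v_0,\dots,v_D,q_1,\dots,q_p\in K$ have height at most $\lambda$. Suppose that the transcendence degree $t$ of $k(v_0,\dots,v_D)$ satisfies $2t>D+2+2p$. Then there are derivations $\eta_0,\eta_1$ of height $O(\lambda)$ which kill the $q_j$, such that the $\eta_0v_i$ are not all zero and
\[\eta_1v_0=0,\qquad \eta_1v_{i+1}=\eta_0v_i\quad(0\le i<D),\qquad \eta_0v_D=0.\]
They are linear combinations of dual derivations of a transcendence basis taken among the $v_i$. If $\omega\in k(q_1,\dots,q_p)$, then $\eta_1-\omega\eta_0$ kills $\sum v_i\omega^i$.
\end{lemm}
\begin{proof}
There are $D+2+2p$ linear equations for the $2t$ coefficients of $\eta_0$ and $\eta_1$, so Lemma~\ref{Lem:Heights}(1) gives a non-zero solution of height $O(\lambda)$. If all the $\eta_0v_i$ vanished, so would all the $\eta_1v_i$, and the solution would be zero. The last assertion follows from the equations.
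\end{proof}

\begin{lemm}\label{Lem:Compare}
Let $M\ge1$, let $y,y'\in K^*$, and put $\omega=y^M$, $\omega'=y'^M$ and
\[F=\sum_{i=0}^Dv_i\omega^i,\qquad F'=\sum_{i=0}^Dv'_i\omega'^i.\]
Suppose that $y,y'$, the $v_i$, the $v_i'$ and some further elements $q_1,\dots,q_p$ have height at most $\lambda$, and that $k(v_0,\dots,v_D)$ and $k(v'_0,\dots,v'_D)$ have transcendence degree greater than $D/2+p+3$. Suppose also that a derivation which kills the $q_j$ kills $F$ if and only if it kills $F'$. Then $\omega'/\omega$ or $\omega'\omega$ has height $O(\lambda)$, with a constant independent of $M$.
\end{lemm}
\begin{proof}
By symmetry, let $h(\omega)\ge h(\omega')$. We may assume that $h(\omega)/\lambda$ exceeds any given constant depending on $D$, as otherwise there is nothing to prove. By Lemma~\ref{Lem:Heights}(2), an algebraic identity in $\omega$, of degree $O(1)$ and with coefficients of height $O(\lambda)$, then remains true when $\omega$ is replaced by an indeterminate $T$.

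Apply Lemma~\ref{Lem:Shift} to the $v_i$ and the list $(q_1,\dots,q_p,y,y')$. Then $\eta_0F=\sum(\eta_0v_i)\omega^i$ is non-zero, so $\eta_0F'\ne0$. The derivation $\eta_1-\omega\eta_0$ kills $F$, hence $F'$. Therefore
\[\omega=R(\omega'),\qquad\text{where}\quad R(T)=\frac{\sum(\eta_1v_i')T^i}{\sum(\eta_0v_i')T^i}.\]
This gives $h(\omega)\le D\,h(\omega')+O(\lambda)$, so $h(\omega')/\lambda$ is large too. Exchanging the roles, we get $\omega'=R'(\omega)$ with $R'$ of the same form. From $R(R'(\omega))=\omega$ we deduce $R\circ R'=T$. So $R'=(aT+b)/(cT+d)$ with $ad-bc\ne0$. After cross-multiplying, this equality is a linear system in $a,b,c,d$, so these can be taken of height $O(\lambda)$.

Let $\partial$ be one of the $\partial/\partial x_j$. The elements $\ell=\partial\omega/\omega=M\partial y/y$ and $\ell'=\partial\omega'/\omega'$ have height $O(\lambda)$. Taking the logarithmic derivative of $\omega'=R'(\omega)$ and replacing $\omega$ by $T$, we find
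\[\ell'=\frac{(\partial a+a\ell)T+\partial b}{aT+b}-\frac{(\partial c+c\ell)T+\partial d}{cT+d}.\]
Suppose that $ab\ne0$. The second fraction has no pole at $-b/a$, so neither has the first. This means that $(\partial a+a\ell)b=a\,\partial b$, that is, $\partial(a\omega/b)=0$. As this holds for every $j$, we get $a\omega/b\in k$ and $h(\omega)=O(\lambda)$, a contradiction. So $ab=0$, and similarly $cd=0$. Hence $b=c=0$ or $a=d=0$, which gives the result.
\end{proof}

\subsection{Rigid elementary transformations}\label{SubSec:Rigid}
Fix an integer $n>20$. For a tuple $u=(u_0,\dots,u_n)$ and a \emph{label} $\nu\in\mathbb Z$, put
\[\sigma=\sum_{i=1}^nu_i^{4n+5},\qquad \tau=\sigma^{M_1},\qquad \theta=1+\tau+\nu\tau^2+\sum_{i=1}^nu_i\tau^{i+2},\]
\[\omega=\theta^{M_2},\qquad e=e_\nu(u)=\sum_{i=0}^nu_i\omega^i.\]
Note that $e_\nu(u)-u_0$ is a polynomial in $u_1,\dots,u_n$.

The exponent $M_1$ is chosen large in terms of $n$, and then $M_2$ is chosen large in terms of $n$ and $M_1$. The proofs below impose finitely many lower bounds on them, and we fix them once and for all for each $n$. From now on the constants in $O(\cdot)$ depend only on $n$, and those in $O_1(\cdot)$ depend only on $n$ and $M_1$. When $M_1$, $M_2$ or $\nu$ occurs as a coefficient, it is an element of $k$ and does not affect heights.

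\begin{defi}
A tuple $u\in K^{n+1}$ is \emph{balanced} if it is algebraically independent over $k$ and $h(u_0)\le\lambda(u)$, where $\lambda(u)=\max_{i\ge1}h(u_i)$. The pair $(u,\nu)$ \emph{carries} $a\in K$ \emph{over} $q$ if $u$ is balanced, $q$ is a subtuple of $(u_1,\dots,u_n)$ of length at most $n/5$, and
\[a\in k(q,e)\setminus k(q).\]
\end{defi}

In this situation $(q,e)$ is algebraically independent, and $a=A(q,e)$ with $\partial A/\partial e\ne0$. So every derivation $\zeta$ satisfies
\begin{equation}\label{Eq:Carry}
\zeta a=0\ \Longrightarrow\ \zeta e\in k(q,e,\zeta q),\qquad\qquad \zeta q=0\ \Longrightarrow\ (\zeta a=0\Leftrightarrow\zeta e=0).
\end{equation}

Let $u$ be balanced, let $\lambda=\lambda(u)$, and let $\partial_0,\dots,\partial_n$ be dual derivations of $u$. From $\partial_i\sigma=(4n+5)u_i^{4n+4}$ for $i\geq1$ we get $(4n+4)\lambda\le(4n+2)\lambda+2h(\sigma)$, so $h(\sigma)\ge\lambda$. Lemma~\ref{Lem:Heights}(2) gives $h(\tau)\le h(\theta)+n\lambda$ and $h(\omega)\le h(e)+(n+1)\lambda$. Consequently $h(\sigma)=O(\lambda)$, $h(\theta)=O_1(\lambda)$, and
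\begin{equation}\label{Eq:Sizes}
h(\tau)\ge M_1\lambda,\qquad h(\omega)\ge M_2\lambda,\qquad \lambda\le h(e)\le n\,h(\omega)+(n+1)\lambda.
\end{equation}
By Lemma~\ref{Lem:Heights}(2) again, we may \emph{compare coefficients} in any identity of degree $O(1)$ in $\tau$ whose coefficients have height $O(\lambda)$, and in any identity of degree $O(1)$ in $\omega$ whose coefficients have height $O_1(\lambda)$.

The next three lemmas show that an element $a$ carried by $(u,\nu)$ remembers $u$. It is essential that they do not involve the degree of the rational function $A$.

\begin{lemm}\label{Lem:Kill}
Suppose that $(u,\nu)$ carries $a$. If a derivation $\zeta$ of height at most $200(n+1)^3\lambda(u)$ kills $a$, then it kills $u_0,\dots,u_n$.
\end{lemm}
\begin{proof}
Let $a$ be carried over $q$. Put $\lambda=\lambda(u)$ and $\ell=\zeta\omega/\omega=M_2\zeta\theta/\theta$, so that $h(\ell)=O_1(\lambda)$. We first improve this bound to $O(\lambda)$.

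The list $(q,\zeta q,\theta,\ell)$ has length at most $2n/5+2<n/2$. Lemma~\ref{Lem:Shift} gives $c_0,\dots,c_{n-1}$, not all zero, such that
\[\eta_0=\sum_{j=0}^{n-1}c_j\partial_j\qquad\text{and}\qquad\eta_1=\sum_{j=0}^{n-1}c_j\partial_{j+1}\]
have height $O_1(\lambda)$ and kill this list. The derivation $\eta_1-\omega\eta_0$ kills $q$, $\zeta q$ and $e$. By \eqref{Eq:Carry}, it kills
\[\zeta e=\sum_{i=0}^nw_i\omega^i,\qquad\text{where } w_i=\zeta u_i+i\ell u_i.\]
Comparing coefficients gives $\eta_1w_{i+1}=\eta_0w_i$ for $0\le i<n$, that is,
\[\ell c_i=\sum_{j=0}^{n-1}\bigl(\partial_j(\zeta u_i)-\partial_{j+1}(\zeta u_{i+1})\bigr)c_j.\]
So $\ell$ is an eigenvalue of an $n\times n$ matrix whose entries have height $O(\lambda)$. Lemma~\ref{Lem:Heights}(2), applied to the characteristic polynomial, gives $h(\ell)=O(\lambda)$.

Thus $\ell_1=\zeta\theta/\theta$ has height $O(\lambda)$, and so has $\ell_2=\zeta\tau/\tau=M_1\zeta\sigma/\sigma$. Write $\theta=\sum\theta_i\tau^i$, where $(\theta_i)=(1,1,\nu,u_1,\dots,u_n)$. Comparing coefficients in $\zeta\theta=\ell_1\theta$ gives
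\[\zeta\theta_i+i\ell_2\theta_i=\ell_1\theta_i\qquad(0\le i\le n+2).\]
The cases $i=0$ and $i=1$ give $\ell_1=\ell_2=0$, and the others then give $\zeta u_1=\dots=\zeta u_n=0$. Finally $\zeta u_0=\zeta e=0$ by \eqref{Eq:Carry}.
\end{proof}

\begin{lemm}\label{Lem:Unique}
Let $u,u'\in K^{n+1}$. If $(u,\nu)$ and $(u',\nu')$ carry the same element, then $\nu=\nu'$ and $u_i=u_i'$ for $1\le i\le n$.
\end{lemm}
\begin{proof}
We mark with a prime everything attached to $(u',\nu')$, and assume that $\lambda=\lambda(u)\ge\lambda(u')$. By \eqref{Eq:Carry}, a derivation which kills $(q,q')$ kills $e$ if and only if it kills $e'$. Since $n+1>n/2+2n/5+3$, Lemma~\ref{Lem:Compare} applies to $e$ and $e'$, with $y=\theta$ and $y'=\theta'$. It gives a sign $\eps$ such that $\beta=\theta'\theta^{-\eps}$ satisfies $M_2h(\beta)=O_1(\lambda)$. So $h(\beta)\le\lambda$.

A derivation which kills $\beta$ kills $\theta$ if and only if it kills $\theta'$. Since $n>(n+2)/2+4$, Lemma~\ref{Lem:Compare} applies to $\theta$ and $\theta'$, with $y=\sigma$ and $y'=\sigma'$. It gives $\tau'=\delta\tau^{\eps'}$, where $\eps'=\pm1$ and $h(\delta)=O(\lambda)$.

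Put $\Theta(T)=1+T+\nu T^2+\sum_{i\geq1} u_iT^{i+2}$, and define $\Theta'$ similarly. The relation $\theta'=\beta\theta^\eps$ is an identity in $\tau$ in which we may compare coefficients, so
\[\Theta'(\delta T^{\eps'})=\beta\,\Theta(T)^\eps.\]
As $\Theta$ is not a unit of $K[T,T^{-1}]$, we have $\eps=1$, and hence $\eps'=1$. The coefficients of $1$ and $T$ give $\beta=\delta=1$. So $\Theta=\Theta'$.
\end{proof}

\begin{lemm}\label{Lem:Lower}
Suppose that $(u,\nu)$ carries $a$ over $q$, and that $a\in k(w_1,\dots,w_d)$, where $1\le d\le n/5$ and $h(w_j)\le\mu$ for all $j$. Then
\[h(e)+\textstyle\sum_i h(q_i)\le100\,d^3\mu.\]
\end{lemm}
\begin{proof}
Put $\lambda=\lambda(u)$ and $t=\lceil n/(4d)\rceil$. We have $(d+1)t\le n/2+d+1\le4n/5$. So there are indices $i_0,\dots,i_{d+1}$, differing pairwise by at least $t$, such that no $u_{i_l}$ belongs to $q$. By Lemma~\ref{Lem:Heights}(1), there is a non-zero derivation $\eta=\sum_lc_l\partial_{i_l}$ which kills $\theta,w_1,\dots,w_d$, with
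\[h((c_l))\le2d(d+2)\mu+O_1(\lambda)\le 6d^2\mu+O_1(\lambda).\]
It kills $a$ and $q$, hence $e$. Thus $\sum_l c_l\omega^{i_l}=0$, and Lemma~\ref{Lem:Heights}(2) gives $t\,h(\omega)\le6d^2\mu+O_1(\lambda)$. By \eqref{Eq:Sizes}, the last term is at most $h(\omega)/2$. So $t\,h(\omega)\le12d^2\mu$, and $n\,h(\omega)\le48d^3\mu$. Finally $h(e)+\sum h(q_i)\le2n\,h(\omega)$, by \eqref{Eq:Sizes} again.
\end{proof}

The bound in Lemma~\ref{Lem:Lower} does not depend on $n$. This allows us to compare tuples of different lengths.

\begin{lemm}\label{Lem:Nest}
Let $u\in K^{n+1}$ and $u'\in K^{n'+1}$, where $n'>20$ and $n\ge5(n'+1)$. Suppose that $(u,\nu)$ carries $a$ over $q$, and that $(u',\nu')$ also carries $a$. Then every $u_j'$ is algebraic over $k(q,e_\nu(u))$.
\end{lemm}
\begin{proof}
Since $a\in k(u')$, Lemma~\ref{Lem:Lower} gives $h(e)+\sum h(q_i)\le100(n'+1)^3\lambda(u')$. Suppose that $u'_j$ is transcendental over $k(q,e)$. By Lemma~\ref{Lem:Heights}(3), some derivation of height at most $200(n'+1)^3\lambda(u')$ kills $q$ and $e$, hence $a$, but not $u_j'$. This contradicts Lemma~\ref{Lem:Kill} for $(u',\nu')$.
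\end{proof}

\section{Simplicity in uncountable rank}\label{Sec:Simple}
In this section $k$ is any field. The group $G$ is either $\Cr_I(k)$ or $\GA_I(k)$. Accordingly, for $J\subset I$, we denote by $\Omega_J$ the field or the ring generated over $k$ by the $x_j$ with $j\in J$.

\begin{prop}\label{Prop:Eight}
Let $I$ be infinite. Suppose that $c\in G$ fixes $|I|$ of the variables, and that $c(u)-u$ is invertible in $\Omega_I$ for some $u\in\Omega_I$. Then every $g\in G$ is a product of four conjugates of $c$ and four conjugates of $c^{-1}$.
\end{prop}
\begin{proof}
Let $A=\{i\in I: c(x_i)=x_i\}$. Call $J\subset I$ \emph{stable} if $c(\Omega_J)=g(\Omega_J)=\Omega_J$. Unions of stable sets are stable, and every countable set lies in a countable stable set.

There is a well-ordered increasing chain of stable sets $J_\xi$, continuous at limits, with $J_0=\emptyset$, with $u\in\Omega_{J_1}$ and with union $I$, such that each $J_{\xi+1}\setminus J_\xi$ is countable and contains infinitely many elements of $A$. Indeed, if $I$ is countable, one step suffices. Otherwise enumerate $I$ by the cardinal $|I|$. At step $\xi<|I|$, add a countable stable set which contains the $\xi$-th index, the indices occurring in $u$, and infinitely many elements of $A\setminus J_\xi$. This is possible because $|J_\xi|<|I|=|A|$.

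Put $L=\Omega_{J_\xi}$ and $\Omega=\Omega_{J_{\xi+1}}$. We claim that $c|_\Omega$ is mobile. Given a factor $D$, let $D'$ be generated over $L$ by finitely many variables and contain $D$, $u$ and $c(u)$. Choose distinct variables $y_1,\dots,y_r,y_1',\dots,y_r'$ of $\Omega$ which lie outside $D'$ and are fixed by $c$. Put $t_j=y_j+uy_j'$. Since $c(u)-u$ is invertible, $(t,c(t))$ is obtained from $(y,y')$ by an invertible $D'$-linear substitution. So it is a frame over $D'$, and hence over $D$.

We now construct by induction $a_\xi,b_\xi\in\Aut_k(\Omega_{J_\xi})^4$, each extending the previous ones, such that $\varphi(a_\xi)=g\varphi(b_\xi)$ on $\Omega_{J_\xi}$. We start from the identity of $k$, use Lemma~\ref{Lem:Extend} at successors, and take unions at limits. In the end we obtain $a,b\in G^4$ with $g=\varphi(a)\varphi(b)^{-1}$.
\end{proof}

\begin{theo}\label{Thm:Simple}
Let $k$ be a field and let $I$ be uncountable. Then $\Cr_I(k)$ is simple. More precisely, if $f\in\Cr_I(k)$ is not the identity, every element of $\Cr_I(k)$ is a product of at most $16$ conjugates of $f$ and $f^{-1}$. If $k$ is infinite, then $\GA_I(k)$ is simple as well.
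\end{theo}
\begin{proof}
Let $f\in G$ be non-trivial, with normal closure $N$. For $i\in I$, let $A_i$ be the set of $j\ne i$ such that $x_i$ does not occur in $f(x_j)$. Each $f(x_j)$ involves finitely many variables, so any infinitely many of the $A_i$ cover $I$. Well-order $I$ so that $|A_i|$ is non-decreasing. As $I$ is uncountable, some index $i$ has countably infinitely many predecessors. Then $|I|\le\aleph_0\cdot|A_i|$, so $|A_i|=|I|$. Fix this $i$.

For $v\in k[x_j:j\ne i]$, let $s_v\in G$ send $x_i$ to $x_i+v$ and fix the other variables. The commutator $f^{-1}s_vfs_v^{-1}$ fixes $x_j$ for all $j\in A_i$. If one of these commutators is non-trivial, call it $c$.

Otherwise $f$ commutes with all the $s_v$, so it preserves their fixed field $K'=K_{I\setminus\{i\}}$. Then $y=f(x_i)$ generates $K_I$ over $K'$, so it is a homography in $x_i$. The relations $s_v(y)=y+f(v)$ show that its pole is invariant under translation. Thus $y=\alpha x_i+\beta$ with $\alpha,\beta\in K'$, and $f(v)=\alpha v$ for all $v$. Taking $v=1$ gives $\alpha=1$. So $f$ fixes every $x_j$ with $j\ne i$, and we put $c=f$.

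In both cases $c$ is non-trivial, fixes $x_j$ for all $j\in A_i$, and is a product of at most two conjugates of $f^{\pm1}$. If $G=\Cr_I(k)$, Proposition~\ref{Prop:Eight} applies to $c$ and finishes the proof.

Now let $G=\GA_I(k)$, with $k$ infinite. Choose a polynomial $u$ with $v=c(u)-u\ne0$, and a finite set $S$ with $u,c(u)\in\Omega_S$. Choose $j\in A_i\setminus S$ such that $x_j$ does not occur in $c^{-1}(x_l)$ for any $l\in S$. Let $V$ be the set of $w\in\Omega_S$ such that some element of $N$ sends $x_j$ to $x_j+w$ and fixes $x_l$ for all $l\in(S\cup A_i)\setminus\{j\}$. It is an additive group. Conjugating by homotheties of $x_j$ and by translations of the variables of $\Omega_S$, we see that $V$ is a $k$-vector space stable under translations. It contains $v$: use $csc^{-1}s^{-1}$, where $s$ sends $x_j$ to $x_j+u$ and fixes the other variables.

As $k$ is infinite, $V$ contains the coefficients of $v(x+a)$, viewed as a polynomial in $a=(a_l)_{l\in S}$. The coefficient of a monomial of top degree is a non-zero constant, so $1\in V$. The corresponding element of $N$ satisfies the hypotheses of Proposition~\ref{Prop:Eight}, and $N=G$.
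\end{proof}

\begin{rema}
If $k$ is finite, then $\GA_I(k)$ is not simple, since its action on $k^I$ is neither trivial nor faithful.
\end{rema}

\section{Non-simplicity in countable rank}\label{Sec:NotSimple}
In this section $k$ has characteristic zero, $K=k(x_1,x_2,\dots)$, $G=\Aut_k(K)$ and $K_t=k(x_1,\dots,x_t)$. We construct a polynomial automorphism $f$, and then describe the orbits in $K$ of its normal closure.

Fix integers $d_{-1}=0$, $d_0=5$ and $d_m>5d_{m-1}$ for $m\ge1$, and put $F_m=K_{d_m}$. For each \emph{level} $m\ge1$ we make the following construction, omitting $m$ from most of the notation. Put
\[n=d_m-1,\qquad r=d_{m-2},\qquad s=d_{m-1}-d_{m-2},\qquad l=n-r.\]
Then $n>20$ and $r+s\le n/5$. With the polynomials $e_\nu$ of Section~\ref{SubSec:Rigid}, define polynomial automorphisms of affine $(n+1)$-space by
\[T_\nu(u_0,\dots,u_n)=(u_1,\dots,u_l,\,e_\nu(u),\,u_{l+1},\dots,u_n).\]
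Start from two tuples $u^{+,0}$ and $u^{-,0}$ which differ by the exchange of their first two entries. For $\eps=\pm$ and $0\le j\le s$, give $u^{\eps,j}$ the label $\nu=\eps(j+1)$, and put
\[e^\eps_j=e_{\nu}(u^{\eps,j}),\qquad u^{\eps,j+1}=T_{\nu}(u^{\eps,j}).\]
As the $T_\nu$ are invertible, we can choose the initial tuples so that
\[u^{-,s+1}=(x_{d_m},\dots,x_2,x_1).\]
Each $u^{\eps,j}$ then generates the ring $k[x_1,\dots,x_{d_m}]$, and ends with $e^\eps_0,\dots,e^\eps_{j-1},x_r,\dots,x_1$. Put
\[P=F_{m-2},\qquad E^\eps=P(e^\eps_1,\dots,e^\eps_s).\]
Then $E^-=F_{m-1}$, and $K$ is purely transcendental over both $E^+$ and $E^-$. Let $w_m\in G$ send $u^{-,s+1}$ to $u^{+,s+1}$ and fix $x_i$ for $i>d_m$. It is a polynomial automorphism. It preserves $F_m$, is the identity on $F_{m-2}$, and sends $E^-$ to $E^+$.

Put $g_0=\id$ and $g_m=w_mg_{m-1}^{-1}$. Then $g_m$ preserves $F_m$ and fixes $x_i$ for $i>d_m$. On $F_{m-1}$, the element $g_{m+2}=w_{m+2}g_mw_{m+1}^{-1}$ agrees with $g_m$, and $g_{m+1}g_m=w_{m+1}$ is the identity. So the $g_m$ with $m$ odd and the $g_m$ with $m$ even converge pointwise to two mutually inverse polynomial automorphisms. We call the first one $f$. Informally,
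\[f=\cdots w_5\,w_3\,w_1\,w_2^{-1}w_4^{-1}\cdots.\]
At level $m$, put $\pi^-=f$ if $m$ is odd and $\pi^-=f^{-1}$ if $m$ is even, and let $\pi^+$ be the inverse of $\pi^-$. Then $\pi^-$ agrees with $g_m$ on $F_{m-1}$, so $\pi^\eps(E^\eps)=E^{-\eps}$.

For $m\geq0$, let $\sim_m$ be the equivalence relation on $K$ generated by the pairs
\[(\gamma(a),\gamma f(a)),\qquad \gamma\in G,\quad a\in F_{m-1}.\]
It is $G$-invariant, and it does not change if $f$ is replaced by $f^{-1}$. So it can be defined using $g_m$, and depends only on $d_1,\dots,d_m$. The relation $\sim_0$ is equality. Let $\sim$ be the increasing union of the $\sim_m$.

\begin{defi}
A \emph{wall} of level $m$ is a pair $(\gamma,\eps)$, with $\gamma\in G$ and $\eps=\pm$, such that $\gamma(u^{\eps,0})$ is balanced. Its \emph{support} is $\gamma(E^\eps\setminus P)$. A \emph{move} along this wall replaces an element $a$ of the support by $\gamma\pi^\eps\gamma^{-1}(a)$.
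\end{defi}

The two ends of such a move lie in $\gamma(F_m)$ and are equivalent for $\sim_m$. For every $\gamma\in G$ and every level, at least one of $(\gamma,+)$ and $(\gamma,-)$ is a wall, because $u^{+,0}$ and $u^{-,0}$ differ by the exchange of their first two entries.

\begin{lemm}\label{Lem:Walls}
Let $a$ lie in the support of a wall $(\gamma,\eps)$ of level $m$.
\begin{enumerate}
\item If $a\in K_t$, then $\gamma(F_m)\subset K_t$, and in particular $d_m\le t$.
\item If $a$ lies in the support of a wall $(\gamma',\eps')$ of level $m'<m$, then $\gamma'(F_{m'})\subset\gamma(E^\eps)$.
\item If $a$ lies in the support of a wall $(\gamma',\eps')$ of level $m$, then $\eps'=\eps$, and $\gamma'=\gamma$ on $F_m$.
\end{enumerate}
\end{lemm}
\begin{proof}
By \eqref{Eq:Sizes}, each $T_\nu$ sends balanced tuples to balanced tuples. So all the $\gamma(u^{\eps,j})$ are balanced, and each of them generates $\gamma(F_m)$. Let $j\ge1$ be least such that $\gamma^{-1}(a)\in P(e_1^\eps,\dots,e_j^\eps)$. Then $\gamma(u^{\eps,j})$, with the label $\eps(j+1)$, carries $a$ over
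\[q=\gamma(e_1^\eps,\dots,e_{j-1}^\eps,x_r,\dots,x_1).\]

Assertion (1) follows from Lemma~\ref{Lem:Kill}, applied to the derivations $\partial/\partial x_i$ with $i>t$. Assertion (2) follows from Lemma~\ref{Lem:Nest}, since $n\ge 5d_{m'}$ and $\gamma(E^\eps)$ is algebraically closed in $K$.

In (3), $a$ is also carried by some $\gamma'(u^{\eps',j'})$. By Lemma~\ref{Lem:Unique} the labels agree, so $\eps'=\eps$ and $j'=j$. By the same lemma, $\gamma$ and $\gamma'$ agree on the entries of $u^{\eps,j}$ of index at least $1$. One of these entries is $e^\eps_{j-1}$. Its image is carried, over the empty tuple, by both $\gamma(u^{\eps,j-1})$ and $\gamma'(u^{\eps,j-1})$. A second use of Lemma~\ref{Lem:Unique} shows that $\gamma$ and $\gamma'$ agree on the entry of index $1$ of $u^{\eps,j-1}$. This is the entry of index $0$ of $u^{\eps,j}$, so $\gamma=\gamma'$ on $F_m$.
\end{proof}

We can now prove that the moves are confluent, in the sense of Church and Rosser. We do not need to know that sequences of moves terminate.

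\begin{prop}\label{Prop:Confluence}
If $a\sim_ma'$, then some element of $K$ can be reached from both $a$ and $a'$ by finite, possibly empty, sequences of moves of level at most $m$.
\end{prop}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $\equiv$ for $\sim_{m-1}$. Call $c$ a \emph{descendant} of $a$ if it can be reached from $a$ by moves of level less than $m$. By induction, two elements of the same class for $\equiv$ have a common descendant. Call a move $a\to b$ of level $m$ \emph{essential} if $a\not\equiv b$.

The relation $\sim_m$ is generated by $\equiv$ and the essential moves. Indeed, it is generated by the unordered pairs $\{\gamma(a),\gamma\pi^-(a)\}$ with $a\in E^-$. For either sign $\eps$, such a pair can be written $\{\gamma(b),\gamma\pi^\eps(b)\}$ with $b\in E^\eps$. Choose the sign so that $(\gamma,\eps)$ is a wall. If $b\notin P$, the pair is a move. If $b\in P=F_{m-2}$, the pair belongs to $\equiv$, because $\pi^\eps=f^{\pm1}$.

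Let $a\to\chi(a)$ be an essential move along $(\gamma,\eps)$, where $\chi=\gamma\pi^\eps\gamma^{-1}\in G$. We claim:
\begin{equation}\label{Eq:Desc}
\text{every descendant $c$ of $a$ lies in the support of $(\gamma,\eps)$, and }\chi(c)\equiv\chi(a).
\end{equation}
We have $c\equiv a$, so $\chi(c)\equiv\chi(a)$ by $G$-invariance. Hence $c\not\equiv\chi(c)$, which shows that $c\notin\gamma(P)$. By Lemma~\ref{Lem:Walls}(2), a move of level less than $m$ which starts in the support ends in $\gamma(E^\eps)$. The claim follows by induction on the number of moves from $a$ to $c$.

Consider two essential moves $a\to\chi(a)$ and $a'\to\chi'(a')$ with $a\equiv a'$. A common descendant $c$ of $a$ and $a'$ lies in both supports, so $\chi(c)=\chi'(c)$ by Lemma~\ref{Lem:Walls}(3). By \eqref{Eq:Desc}, $\chi(a)\equiv\chi'(a')$. The essential moves therefore induce a partially defined map $S$ from the set $K/{\equiv}$ to itself.

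If $S(C)$ is defined, then from any $b\in C$ we can reach $S(C)$ by moves of level at most $m$. To see this, take an essential move $a\to\chi(a)$ with $a\in C$, pass from $b$ to a common descendant $c$ of $a$ and $b$, and make the move $c\to\chi(c)$ provided by \eqref{Eq:Desc}.

Now let $a\sim_ma'$, and let $C,C'$ be their classes for $\equiv$. These are equivalent for the relation generated by the partial map $S$, so $S^i(C)=S^{i'}(C')$ for some $i,i'\ge0$. From $a$ and $a'$ we can thus reach two elements of one class for $\equiv$, and these have a common descendant.
\end{proof}

\begin{theo}\label{Thm:NotSimple}
Let $k$ be a field of characteristic zero and let $I$ be countably infinite. Then $\Cr_I(k)$ and $\GA_I(k)$ are not simple. Each of them has a family of $2^{\aleph_0}$ distinct non-trivial proper normal subgroups, which are closed for pointwise convergence and have trivial intersection.
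\end{theo}
\begin{proof}
To each sequence $(d_m)$ as above we attach
\[N=\{g\in G: g(a)\sim a\text{ for all }a\in K\}.\]
As $\sim$ is a $G$-invariant equivalence relation, $N$ is a closed normal subgroup of $G$. It contains $f$.

By Lemma~\ref{Lem:Walls}(1), a sequence of moves which starts in $K_t$ stays in $K_t$, and only uses levels $m$ with $d_m\le t$. Proposition~\ref{Prop:Confluence} therefore gives, for $m\geq1$:
\begin{equation}\label{Eq:Restrict}
\text{if } t<d_m,\text{ then $\sim$ and $\sim_{m-1}$ coincide on }K_t.
\end{equation}
In particular, $\sim$ is equality on $K_t$ when $t<d_1$. So $N$ does not contain the transposition of $x_1$ and $x_2$. Moreover, a given $g\ne\id$ lies outside $N$ as soon as $d_1$ is large enough: choose $a$ and $t$ such that $a$ and $g(a)$ are distinct elements of $K_t$, and take $d_1>t$. Thus the subgroups $N$ are proper, and their intersection is trivial.

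We next show that every level $m\geq1$ creates a new equivalence. Put $a=e_1^+\in F_m$ and $b=\pi^+(a)\in F_{m-1}$. We claim that
\begin{equation}\label{Eq:New}
a\not\sim_{m-1}b.
\end{equation}
Since $E^-=K_{d_{m-1}}$, Lemma~\ref{Lem:Walls}(1) shows that $(\id,-)$ is not a wall. So $(\id,+)$ is a wall. Its support contains $a$, and hence $a\notin F_{m-1}$ by the same lemma. The element $a$ is carried by $u^{+,1}$ over the empty tuple. If it lay in the support of a wall $(\gamma',\eps')$ of level $m'<m$, then $\gamma'(F_{m'})$ would be algebraic over $k(a)$ by Lemma~\ref{Lem:Nest}, which is absurd. So no move of level less than $m$ starts at $a$. If $a\sim_{m-1}b$, then by Proposition~\ref{Prop:Confluence} we could reach $a$ from $b$ by moves, and $a$ would lie in $F_{m-1}$. This proves \eqref{Eq:New}. As $b=f^{\pm1}(a)$, we see in particular that $f\ne\id$, so $N$ is non-trivial.

Finally, let $(d'_m)$ be another sequence, with relations $\sim'_m$, $\sim'$ and subgroup $N'$. Let $m$ be the first index where the sequences differ, say $d_m<d'_m$. Then $\sim'_{m-1}$ equals $\sim_{m-1}$, and by \eqref{Eq:Restrict} it coincides with $\sim'$ on $K_{d_m}$. So \eqref{Eq:New} gives $a\not\sim'b$, and $f\notin N'$. The $2^{\aleph_0}$ sequences therefore give distinct subgroups.

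Since $f$ and the transposition of $x_1$ and $x_2$ are polynomial automorphisms, the same conclusions hold for the subgroups $N\cap\GA_I(k)$ of $\GA_I(k)$.
\end{proof}

\begin{rema}
By Proposition~\ref{Prop:Eight}, a proper normal subgroup of $\Cr_{\mathbb N}(k)$ contains no non-trivial element which fixes infinitely many variables. So every non-trivial quotient of $\Cr_{\mathbb N}(k)$ contains all the groups $\Cr_n(k)$.
\end{rema}

\begin{rema}
Characteristic zero is used in Section~\ref{Sec:Prelim} to detect subfields by derivations. In characteristic $p$, for instance, \eqref{Eq:Carry} fails for $a=q_1+e^p$. We do not know whether Theorem~\ref{Thm:NotSimple} holds in that case.
\end{rema}

\end{document}
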